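\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\poly}{\mathrm{poly}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\title{A Fixed-Parameter FPTAS for the Volume of a Polytope\\ with Few Side Constraints\\
---Counting Its 0-1 Points Is Harder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a polytope can be approximated in {\em randomized} polynomial time,
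but {\em deterministic} approximation schemes are known only for restricted classes.
A basic class consists of the $n$-dimensional boxes cut by $k$ linear constraints,
for which the known schemes have $k$ in the exponent of $n$ and $1/\epsilon$.
We remove $k$ from the exponent.
For constraints with arbitrary signs, we approximate the volume within $1\pm\epsilon$
in deterministic time $k^{O(k)}\epsilon^{-4}$ times a fixed polynomial in the input length.
This is an FPTAS for up to $O(\log n/\log\log n)$ constraints.
The same method counts the solutions of $k$ knapsack constraints in about $n^{k+3}\epsilon^{-2}$ time,
improving the deterministic bound $(n/\epsilon)^{O(k^2)}$ of Gopalan, Klivans and Meka (2010).
Unlike the volume, the count requires an exponent nearly linear in $k$,
unless the Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}
\subsection{Volume approximation with and without randomness}
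Dyer, Frieze and Kannan~\cite{DFK} gave a fully polynomial randomized approximation scheme (FPRAS)
for the volume of a convex body.
For a body given by a membership oracle, randomness is indispensable~\cite{BF}.
That lower bound does not apply to an explicitly given polytope.
Its exact volume is \#P-hard to compute, even for a cube cut by one half-space~\cite{DF},
but a deterministic fully polynomial time approximation scheme (FPTAS) may well exist.
None is known in general; see~\cite{BR,LSQ} for the deterministic estimates that are available.

\subsection{Polytopes with few side constraints}
We say that a bounded polyhedron in $\R^n$ has {\em $k$ side constraints}
if it is given by bounds on individual variables and $k$ further linear equations or inequalities.
Examples are the multidimensional knapsack polytopes and the sections of a cube of codimension $k$.
After a change to slack variables, every $d$-dimensional polytope with $d+k$ facets is also an example.

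For $k=1$, FPTASs are due to Li and Shi~\cite{LS} and to Ando and Kijima~\cite{AK1}.
The latter extends to $k$ knapsack constraints in $(n/\epsilon)^{O(k)}$ time.
Gunluk~\cite{Gunluk} recently treated any fixed number of separable monotone convex constraints.
When the variables have no upper bounds,
the exact volume is computable in polynomial time for fixed $k$, with an exponent that grows with $k$~\cite{Lawrence}.
In that case Barvinok and Rudelson~\cite{BR} achieve polynomial time for all $k$,
at the price of an approximation ratio $2^{O(k)}$.

Thus each of these deterministic methods has $k$ either in the exponent of its running time
or in the exponent of its ratio. They leave the following problem open.
\begin{quote}
{\em Is there a deterministic $(1\pm\epsilon)$-approximation of the volume
whose running time is a function of $k$ times a fixed polynomial in the input length and $1/\epsilon$?}
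\end{quote}

\subsection{Counting the 0-1 points}
The discrete counterpart is to approximate the size of
\begin{equation}\label{eq:Omega}
 \Omega=\{x\in\{0,1\}^n\mid Ax\le b\},\qquad A\in\Z_{\ge0}^{k\times n},\quad b\in\Z_{\ge0}^k .
\end{equation}
For fixed $k$, Morris and Sinclair~\cite{MS} gave an FPRAS,
and Dyer~\cite{Dyer} gave one running in $n^{O(k)}\epsilon^{-2}$ time.
Gopalan, Klivans and Meka~\cite{GKM} gave an FPTAS running in $(n/\epsilon)^{O(k^2)}$ time.
The case $k=1$ has since become much faster (see~\cite{JPS,CMMZ}).
For general $k$, the quadratic exponent has remained, to our knowledge, the best deterministic bound.

\subsection{Contribution}
Our main result answers the problem above affirmatively. Throughout, $0<\epsilon\le1/2$.

\begin{theorem}\label{th:main}
Let $P$ be a rational polytope with $k$ side constraints, given by $L$ bits,
and let $\Vol(P)$ be its volume in its affine hull.
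A deterministic algorithm computes $\Vol(P)$ with relative error at most $\epsilon$
in $k^{O(k)}\epsilon^{-4}\poly(L)$ time, where the polynomial does not depend on $k$.
\end{theorem}

In particular, there is an FPTAS when $k=O(\log n/\log\log n)$.
We know of no earlier FPTAS for this class with unbounded $k$.
No assumption is made on the signs of the coefficients or on how thin $P$ is.

For counting, we determine the exponent up to a polylogarithmic factor.

\begin{theorem}\label{th:hard}
Assume the Exponential Time Hypothesis (ETH).
There is a constant $C$ such that, for any computable $F$,
no deterministic algorithm approximates $|\Omega|$ within ratio $2$ in $F(k)L^{o(k/\log^Ck)}$ time,
where $L$ is the input length.
\end{theorem}

\begin{theorem}\label{th:count}
A deterministic algorithm computes $|\Omega|$ with relative error at most $\epsilon$ in
$n^{k+3}\epsilon^{-2}(\log(n/\epsilon))^{O(k)}$ arithmetic operations.
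The numbers involved have length polynomial in $k$, $\log(n/\epsilon)$ and the length of the largest input entry.
\end{theorem}

A by-product is a deterministic polynomial-time algorithm that estimates the acceptance probability of
any Boolean function of $O(\log n)$ half-spaces, with inverse polynomial additive error (Corollary~\ref{cor:halfspaces}).

\paragraph{Technique/organization}
We build on the method by which Ando and Kijima~\cite{AK2}, following~\cite{AK1},
approximate the volume of an intersection of cross-polytopes.
They write the volume as an iterated convolution on $\R^k$,
and replace the result of each step by a staircase function.
The error is a small displacement, which they turn into a relative error
by comparing a convex body with a homothetic copy.
Their staircase occupies a full grid, which has $(n/\epsilon)^{\Theta(k)}$ points.

We use a staircase with far fewer steps, placed adaptively.
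Such a staircase is accurate on boxes, but it is no longer a small displacement of the true distribution.
The main point of Section~\ref{sec:volume} is that accuracy on boxes suffices.
We split the variables into $k$ groups and apply the homothety argument to each group separately.
This bounds a mixed derivative of order $k$, and hence the error, in the manner of the Koksma--Hlawka inequality.
The section also uses the maximum entropy distribution of Barvinok and Hartigan~\cite{BH},
and finds the groups by a form of color-coding~\cite{AYZ}.

Section~\ref{sec:conv} constructs the staircase from standard tools of computational geometry:
range trees~\cite{Bentley}, analyzed for growing dimension as in~\cite{Chan},
the hyperbolic cosine method~\cite{Spencer}, and size-sensitive halving~\cite{BCM}.
Sparsifying after each variable has also been used for the total variation distance~\cite{FLL,BCFM}.
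Section~\ref{sec:hard} derives Theorem~\ref{th:hard} from a known inapproximability result,
and Section~\ref{sec:count} proves Theorem~\ref{th:count}.

\section{Preliminary}
We write $\log$ for $\log_2$, and read $k^{O(k)}$ as $(2k)^{O(k)}$.
The columns of $A$ are $a_1,\dots,a_n$.
The total variation norm of a signed measure $\omega$ is $\|\omega\|$.

A {\em box} $Q\subseteq\R^k$ is a product of $k$ intervals, which may be unbounded and may or may not contain their ends.
For a nonsingular matrix $V$, we call $VQ$ a {\em $V$-box}, and put
\[
 \disc_V(\omega)=\sup_Q|\omega(VQ)| .
\]
A {\em staircase measure} puts the same weight $w$ on each point of a finite multiset $U\subseteq\R^k$.
Its distribution function is a staircase function, and we call $|U|$ its {\em size}.

A distribution is {\em isotropic} if it has mean $0$ and identity covariance.
By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave.
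We use the following estimates of Lov\'asz and Vempala.

\begin{proposition}[{\cite[Section 5]{LV}}]\label{prop:LV}
There is an absolute constant $c_0\ge2$ such that every isotropic log-concave density $f$ on $\R^d$ satisfies
$f(z)\le(c_0d)^d$ for all $z$, and $f(z)\ge c_0^{-d}$ for $|z|\le1/9$.
An isotropic log-concave real random variable $\xi$ satisfies $\Pr[|\xi|>t]\le e^{1-t}$.
\end{proposition}

It follows that
\begin{equation}\label{eq:decay}
 f(z)\le (81c_0d)^d\,e^{4-|z|}.
\end{equation}
Indeed, $f\ge(f(z)c_0^{-d})^{1/2}$ on the ball of radius $1/18$ about $z/2$.
This ball has volume at least $(9\sqrt d)^{-d}$,
and it has probability at most $e^{2-|z|/2}$ by the tail bound in the direction of $z$.

\section{FPTAS for the Volume}\label{sec:volume}
Here we prove Theorem~\ref{th:main}, using one subroutine that is supplied in Section~\ref{sec:conv}.

We first normalize the input.
Add slack variables, and compute the range of each variable on $P$ by linear programming.
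Eliminate the constant variables, rescale the others to the range $[0,1]$, and delete redundant equations.
This multiplies the volume by the square root of a computable rational number.
Apart from trivial cases, we may therefore assume that
\[
 P=\{x\in[0,1]^n\mid Ax=b\},\qquad A\in\mathbb{Q}^{k\times n},\qquad 1\le\mathrm{rank}\,A=k<n,
\]
and that $P$ contains a point $x^\circ\in[\gamma,1-\gamma]^n$ with $\gamma\ge2^{-\poly(L)}$.

\subsection{Reduction to one value of a convolution}\label{sec:reduction}
For $\lambda\in\R^k$, let $\theta_i=\lambda\cdot a_i$ and
\[
 \psi(\lambda)=\lambda\cdot b+\sum_{i=1}^n\ln\int_0^1e^{-\theta_it}\,dt
 =\sum_{i=1}^n\ln\int_0^1e^{-\theta_i(t-x_i^\circ)}\,dt .
\]
This function is convex, $\psi(0)=0$, and $\psi(\lambda)\ge\sum_i(\gamma|\theta_i|/2+\ln(\gamma/2))$.
Since $A$ has rank $k$, the minimum is attained within distance $2^{\poly(L)}$ of the origin.
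The ellipsoid method~\cite{GLS} thus finds, in polynomial time, a rational $\lambda$ with
\begin{equation}\label{eq:lambda}
 \psi(\lambda)\le\min\psi+1/2000 .
\end{equation}
Fix this $\lambda$. Let $X_1,\dots,X_n$ be independent,
where $X_i$ has the density $g_i$ proportional to $e^{-\theta_it}$ on $[0,1]$.
Compute rationals $s_i>0$ with $\Var(X_i)\le s_i^2\le4\Var(X_i)$, and put
\[
 Y_r=\sum_{i\le r}a_iX_i,\qquad \Sigma_r=\sum_{i\le r}s_i^2a_ia_i^\top,\qquad \Delta_r=\sqrt{\det\Sigma_r}.
\]
Then $\Cov(Y_r)\preceq\Sigma_r\preceq4\Cov(Y_r)$.

We number the variables from $r=n$ down to $r=k+1$, as follows.
The $r$ values $s_i^2a_i^\top\Sigma_r^{-1}a_i$ of the remaining variables sum to $k$.
A variable with the least value receives the number $r$.
That value is at most $k/(k+1)$, so the matrix determinant lemma gives
\begin{equation}\label{eq:slow}
 \Delta_r\le(k+1)\Delta_{r-1}\qquad(k<r\le n).
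\end{equation}
In particular, $B=(a_1,\dots,a_k)$ is nonsingular.
For $k\le r\le n$, let $|y|_r=(y^\top\Sigma_r^{-1}y)^{1/2}$,
and compute a rational point $z_r$ with $|z_r-\E Y_r|_r\le1$.

Define the density $p_r$ of $Y_r$ at every point $z\in\R^k$ by
\begin{equation}\label{eq:rec}
 p_k(z)=\frac1{|\det B|}\prod_{i=1}^kg_i\bigl((B^{-1}z)_i\bigr),\qquad
 p_r(z)=\E\,p_{r-1}(z-a_rX_r).
\end{equation}
Each $p_r$ is bounded, compactly supported, log-concave and, by Fatou's lemma, upper semicontinuous.

\begin{lemma}\label{lem:density}
We have $\Vol(P)=\sqrt{\det AA^\top}\,e^{\psi(\lambda)}p_n(b)$.
Moreover, for a suitable integer $H=k^{O(k)}$,
\begin{equation}\label{eq:bounds}
 p_n(b)\ge\frac1{H\Delta_n},\qquad\text{and}\qquad
 p_r(z)\le\frac H{\Delta_r}\,e^{-|z-z_r|_r}\quad(k\le r\le n).
\end{equation}
\end{lemma}
\begin{proof}
The product $\prod_ig_i(x_i)$ equals $e^{-\psi(\lambda)}$ on $P$.
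By \eqref{eq:rec}, $p_n(b)$ is therefore $e^{-\psi(\lambda)}/|\det B|$ times
the volume of the projection of $P$ to the last $n-k$ coordinates.
This projection multiplies volumes by $|\det B|/\sqrt{\det AA^\top}$, which gives the identity.
The upper bound is \eqref{eq:decay} after an affine change of coordinates.

By Proposition~\ref{prop:LV}, the lower bound holds if $b$ is within distance $1/9$ of $\E Y_n$
in coordinates in which $Y_n$ is isotropic. Suppose that it is not, and let $t=1/108$.
Then some $\lambda'$ has $\Var(\lambda'\cdot Y_n)=t^2$ and $\lambda'\cdot(\E Y_n-b)>t/9$.
For an isotropic log-concave $\xi$, the tail bound gives $\E|\xi|^j\le e\,j!$,
so $\E e^{t\xi}\le1+e\sum_{j\ge2}t^j\le e^{6t^2}$. Hence
\[
 \psi(\lambda+\lambda')-\psi(\lambda)=\ln\E\,e^{-\lambda'\cdot(Y_n-b)}\le-t/9+6t^2=-1/1944,
\]
contrary to \eqref{eq:lambda}.
\end{proof}

\subsection{Reduction to accuracy on boxes}
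The next lemma says that an error which is small on boxes has little effect on the rest of the convolution.
We enlarge $H=k^{O(k)}$ if necessary.

\begin{lemma}\label{lem:boxes}
For each $r$ with $k\le r\le n$, a nonsingular rational matrix $V_r$ can be computed in $k^{O(k)}\poly(L)$ time such that
\[
 \left|\int p_r(z+y)\,d\omega(z)\right|\le\frac H{\Delta_r}\,\disc_{V_r}(\omega)
\]
for every $y\in\R^k$ and every finite signed measure $\omega$ on $\R^k$.
\end{lemma}

The proof needs two lemmas.
The first is a standard property of log-concave distributions.
We prove it by the homothety argument of~\cite{AK2}, applied to a density in place of a body.

\begin{lemma}\label{lem:homothety}
Let $Y$ be a log-concave random vector in $\R^k$, and let $v\ne0$ satisfy $vv^\top\preceq\Cov(Y)$.
Then $\|\law(Y-tv)-\law(Y)\|\le c_1k^2t$ for $0<t<1/9$, where $c_1$ is an absolute constant.
\end{lemma}
\begin{proof}
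The vector $v$ is parallel to the affine hull of the support of $Y$.
Working in that hull, we may assume that $Y$ has an isotropic density $f$ on $\R^d$ with $d\le k$, and that $|v|\le1$.
Let $\beta=(c_0^2k)^{-k}$ and $s=9t$.
For $|u|\le1/9$ and any $z$, Proposition~\ref{prop:LV} gives $f(u)\ge\beta f(z)$, and so
\[
 f((1-s)z+su)\ge f(z)^{1-s}f(u)^s\ge\beta^sf(z).
\]
Take $u=0$ and $u=v/9$.
We find that $f(z)$ and $f(z+tv)$ both dominate the homothetic copy $\beta^sf(z/(1-s))$.
The integral of this copy is $\beta^s(1-s)^d\ge1-s(k+\ln(1/\beta))$.
Thus the two densities are at $L_1$ distance at most $2s(k+\ln(1/\beta))=O(k^2t)$.
\end{proof}

\begin{lemma}\label{lem:frame}
In $k^{O(k)}\poly(L)$ time we can find a partition $G_1,\dots,G_k$ of $\{1,\dots,r\}$
and a rational matrix $V=(v_1,\dots,v_k)$ such that
\[
 v_jv_j^\top\preceq\sum_{i\in G_j}s_i^2a_ia_i^\top\quad(1\le j\le k),
 \qquad|\det V|\ge(2k)^{-k}\Delta_r .
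\]
\end{lemma}
\begin{proof}
For positive semidefinite $M_1,\dots,M_k$, let $\mathcal D$ be the coefficient of $t_1\cdots t_k$ in $\det(\sum_jt_jM_j)$.
It is computed from $2^k$ determinants by inclusion--exclusion.
For any representations $M_j=\sum_\ell u_{j\ell}u_{j\ell}^\top$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
 \mathcal D=\sum_{\ell_1,\dots,\ell_k}\det(u_{1\ell_1},\dots,u_{k\ell_k})^2 .
\end{equation}
Take $M_j=\sum_{i\le r}\pi_{ij}s_i^2a_ia_i^\top$, where each row of $(\pi_{ij})$ is a probability vector.
If $\pi_{ij}=1/k$ throughout, then $\mathcal D=k!\,k^{-k}\Delta_r^2$.
A determinant with two parallel columns vanishes, so by \eqref{eq:CB} $\mathcal D$ is an affine function of each row.
We can therefore replace the rows by standard basis vectors, one at a time, without decreasing $\mathcal D$.
This defines the partition.

Now use the Cholesky decomposition to represent each $M_j$ by $k$ vectors.
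The sum \eqref{eq:CB} then has $k^k$ terms, and by enumeration we find a term of size at least $k^{-2k}\Delta_r^2$.
Each of its vectors $u_{j\ell_j}$ is a rational vector times the square root of a rational number.
Multiply it by a factor in $[1/2,1]$ to obtain a rational vector $v_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Let $V_r=V$ be given by Lemma~\ref{lem:frame}.
Translating $\omega$ does not change $\disc_V(\omega)$, so we may take $y=0$.
Let $f=p_r*\phi$, where $\phi$ is a smooth compactly supported probability density.
Then $f=\phi*\mu_1*\cdots*\mu_k$, where $\mu_j=\law(\sum_{i\in G_j}a_iX_i)$.

Take a finite difference of $f$ with step $tv_j$ for each $j$, and let the $j$-th difference act on the factor $\mu_j$.
Lemma~\ref{lem:homothety} applies to $\mu_j$ and $v_j/2$.
So for small $t$, the resulting function has $L_1$ norm at most $(2c_1k^2t)^k$.
Dividing by $t^k$ and letting $t\to0$, we see that the mixed derivative
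$f^\sharp=\partial_{v_1}\cdots\partial_{v_k}f$ has $L_1$ norm at most $(2c_1k^2)^k$.
Integration along the $k$ directions recovers $f$ as
\[
 f(z)=\frac1{|\det V|}\int f^\sharp(u)\,\mathbf 1\bigl[z\in u+V\R_{\ge0}^k\bigr]\,du .
\]
Each set $u+V\R^k_{\ge0}$ is a $V$-box. Therefore
\begin{equation}\label{eq:smooth}
 \left|\int f\,d\omega\right|\le\frac{(4c_1k^3)^k}{\Delta_r}\,\disc_V(\omega).
\end{equation}

It remains to remove $\phi$. This needs care, because $\omega$ may have atoms where $p_r$ jumps.
Let $S$ be the support of $p_r$, let $o$ be an interior point of $S$, and put $T_t(z)=o+t(z-o)$ for $0<t<1$.
The map $T_t$ permutes the $V$-boxes, so \eqref{eq:smooth} also holds for $f\circ T_t$.
The sets $T_t^{-1}(\partial S)$ are disjoint, hence $|\omega|$-null for all but countably many $t$.
For such $t$, shrink the support of $\phi$ to the origin.
Since $p_r$ is bounded and is continuous off $\partial S$, we obtain \eqref{eq:smooth} for $p_r\circ T_t$.
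Finally, $p_r(T_t(z))\to p_r(z)$ for every $z$ as $t\to1$,
by upper semicontinuity and the inequality $p_r(T_t(z))\ge p_r(o)^{1-t}p_r(z)^t$.
Dominated convergence completes the proof.
\end{proof}

\subsection{Approximation algorithm and analysis}
The following subroutine is proved in Section~\ref{sec:consequences}.

\begin{lemma}\label{lem:step}
For $0<\delta<1$ there is an integer $N\le2^{O(k)}\delta^{-3.1}$ with the following property.
Given a staircase measure $\nu$ of size at most $N$, an index $r$ and a nonsingular matrix $V$,
we can compute a staircase measure $\nu'$ of size at most $N$ such that
\[
 \|\nu'\|\le\|\nu\|,\qquad \disc_V\bigl(\nu'-\nu*\law(-a_rX_r)\bigr)\le\delta\|\nu\| .
\]
This takes $2^{O(k)}\delta^{-3.1}\poly(L)$ arithmetic operations.
Each point of $\nu'$ is $z-a_rt$, for a point $z$ of $\nu$ and a dyadic rational $t$ of length $\poly(L,\log(1/\delta))$.
\end{lemma}

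Let $\rho$ be the least integer with $\rho\ge2k+1$ and $2^{-\rho}\le\delta$, where
\[
 \delta=\frac{\epsilon}{16(k+1)\,n\,H^3(4\rho)^k}.
\]
Then $\rho=O(k\log(2k)+\log(n/\epsilon))$.
Since $\rho^k\le k!\,\zeta^{-k}e^{\zeta\rho}$ for every $\zeta>0$, we have
\begin{equation}\label{eq:delta}
 1/\delta\le k^{O(k)}(n/\epsilon)^{1.1}.
\end{equation}
The algorithm follows the distribution of the residual right-hand side $b-\sum_{i>r}a_iX_i$.
It discards the values that the remaining variables are unlikely to reach.

\begin{algorithm}[$(1\pm\epsilon)$-approximation of $\Vol(P)$]\label{alg:volume}\ \\
1. Compute $\lambda$, the order of the variables, the points $z_r$ and the matrices $V_r$;\\
2. Let $\nu_n$ be the unit mass at $b$;\\
3. For $r:=n,\dots,k+1$,\\
4. \hspace*{4mm} Apply Lemma~\ref{lem:step} to $\nu_r$, $r$ and $V_{r-1}$, obtaining $\nu'_{r-1}$;\\
5. \hspace*{4mm} Delete from $\nu'_{r-1}$ the points $z$ with $|z-z_{r-1}|_{r-1}>\rho$, obtaining $\nu_{r-1}$;\\
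6. Output $\sqrt{\det AA^\top}\,e^{\psi(\lambda)}\int p_k\,d\nu_k$.
\end{algorithm}

As $r$ decreases, the factor $H/\Delta_r$ in Lemma~\ref{lem:boxes} may grow by $n^{\Theta(k)}$.
Part (c) below shows that the mass of $\nu_r$ falls at the same rate.

\begin{lemma}\label{lem:invariant}
Let $\alpha=\epsilon/(4nH\Delta_n)$. For $k\le r\le n$,
\begin{enumerate}
\item[\rm(a)] $\int p_r(z+y)\,d\nu_r(z)\le p_n(b+y)+(n-r)\alpha$ for every $y\in\R^k$;
\item[\rm(b)] $\int p_r\,d\nu_r\ge p_n(b)-2(n-r)\alpha$;
\item[\rm(c)] $\|\nu_r\|\le4H(4\rho)^k\Delta_r/\Delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three statements hold for $r=n$. Assume them for some $r>k$. By (c) and \eqref{eq:slow},
\begin{equation}\label{eq:alpha}
 \frac H{\Delta_{r-1}}\,\delta\,\|\nu_r\|\le\alpha .
\end{equation}
Hence the recursion \eqref{eq:rec} and Lemmas~\ref{lem:boxes} and~\ref{lem:step} give, for every $y$,
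\[
 \left|\int p_{r-1}(z+y)\,d\nu'_{r-1}(z)-\int p_r(z+y)\,d\nu_r(z)\right|\le\alpha .
\]
Deleting points does not increase the first integral, so (a) holds for $r-1$.
At a deleted point, $p_{r-1}\le H\delta/\Delta_{r-1}$ by \eqref{eq:bounds}.
The deleted mass is at most $\|\nu_r\|$.
By \eqref{eq:alpha}, the deletion therefore costs at most $\alpha$ when $y=0$, and (b) holds for $r-1$.

For (c), write $m=r-1$, and let $W=\{z\mid|z-z_m|_m\le\rho\}$.
Since $\E|Y_m-\E Y_m|_m^2\le k$ and $\rho\ge2k+1$, Markov's inequality gives $\int_Wp_m\ge1/2$.
Integrate (a), with index $m$, over the ellipsoid $|y|_m\le2\rho$.
Every point $z$ of $\nu_m$ lies in $W$, so $z+y$ ranges over a set containing $W$.
Thus the left side integrates to at least $\|\nu_m\|/2$.
The right side is at most $2H/\Delta_n$ by \eqref{eq:bounds},
and the ellipsoid has volume at most $(4\rho)^k\Delta_m$. This gives (c).
\end{proof}

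\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:invariant} with $r=k$, and by \eqref{eq:bounds},
\[
 \left|\int p_k\,d\nu_k-p_n(b)\right|\le2n\alpha\le\frac\epsilon2\,p_n(b).
\]
By Lemma~\ref{lem:density}, the expression in line~6 has relative error at most $\epsilon/2$.
It is a finite sum of explicit terms, and $\Vol(P)\ge2^{-\poly(L)}$.
So polynomially many bits suffice to evaluate it within $(\epsilon/2)\Vol(P)$.
All points and weights have length $\poly(L,\log(1/\epsilon))$.
The time bound follows from Lemmas~\ref{lem:boxes} and~\ref{lem:step} and \eqref{eq:delta}, since $1.1\cdot3.1<4$.
\end{proof}

\section{Convolution with a Sparse Staircase}\label{sec:conv}
For $X\ge2$, let $\Gamma(X)=(2+(\log X)/k)^k$.
Then $\Gamma(X)\ge\max\{2^k,\log X\}$, and for any constants $c,\zeta>0$,
\begin{equation}\label{eq:Gamma}
 \Gamma(X)^c\le2^{O(k)}X^\zeta,
\end{equation}
because $c\log(2+t)\le O(1)+\zeta t$ for $t\ge0$.
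The purpose of this section is to prove the following.

\begin{theorem}\label{th:conv}
For every $X\ge2$ we can compute an integer $N\le X\Gamma(X)^{O(1)}$ with the following property.
Let $\nu$ be a staircase measure on $\R^k$ of weight $w$ and size at most $N$,
and let $\mu$ be a probability measure on $q$ points.
In $(X+q)\Gamma(X)^{O(1)}$ arithmetic operations we can compute a staircase measure $\nu'$,
of the same weight and no larger size, such that
\[
 |\nu'(Q)-(\nu*\mu)(Q)|\le\eta\,(\nu*\mu)(Q)+\frac{q\,wN}{\eta X}
\]
for every box $Q$ and every $\eta\in(0,1]$.
The points of $\nu'$ belong to the support of $\nu*\mu$.
\end{theorem}

For $N=2^h$ with $h\ge1$, we use the notation
\[
 D=\binom{h+k}k,\qquad\Lambda=\ln(4ND),\qquad\kappa=2^{k+1}D\Lambda,\qquad K=h^2\kappa+2 .
\]
Repeated points of a multiset are treated as distinct elements.

\subsection{Preliminary: canonical subsets}
\begin{lemma}\label{lem:canonical}
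Let $U\subseteq\R^k$ be a multiset with $|U|\le N$.
In $ND\,\poly(k,h)$ operations we can construct a family $\mathcal C$ of nonempty subsets of $U$ such that
each element lies in at most $D$ members,
and $U\cap Q$ is a disjoint union of at most $2^kD$ members for every box $Q$.
\end{lemma}
\begin{proof}
Sort $U$ by the first coordinate, and split it recursively into nearly equal halves, down to singletons.
For each node of this tree, build a tree in the same way using the second coordinate, and so on.
Let $\mathcal C$ consist of the nodes of the trees for the last coordinate.

Each member has a {\em type} $(t_1,\dots,t_k)$, where $t_j$ is the depth of the node chosen for coordinate $j$.
The member has at most $2^{h-t_1-\dots-t_k}$ elements, so $\sum_jt_j\le h$.
Hence there are at most $D$ types, and members of the same type are disjoint.
In a single tree, an interval of the sorted order is a disjoint union of at most two nodes of each depth.
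Applying this to the coordinates in turn, we decompose $U\cap Q$ into at most $2^k$ members of each type.
The nodes for each coordinate have total size at most $ND$, which gives the time bound.
\end{proof}

\subsection{Halving a staircase}
\begin{lemma}\label{lem:halve}
Given a multiset $U$ with $|U|\le N$, we can find $U'\subseteq U$ with $|U'|\le|U|/2$ in $ND\,\poly(k,h)$ operations,
such that for every box $Q$ and every $\eta>0$,
\[
 \Bigl|\,|U'\cap Q|-\tfrac12|U\cap Q|\,\Bigr|\le\frac\eta2|U\cap Q|+\frac\kappa{8\eta}.
\]
\end{lemma}
\begin{proof}
We assign signs $\pm1$ to the elements one at a time.
For $C\in\mathcal C$, let $\chi(C)$ be the sum of the signs assigned so far in $C$,
let $u(C)$ be the number of its unsigned elements, and put $\vartheta_C=\sqrt{2\Lambda/|C|}$. Consider
\[
 \Psi=2e^{-2\Lambda}\sum_{C\in\mathcal C}\cosh(\vartheta_C\chi(C))\,(\cosh\vartheta_C)^{u(C)} .
\]
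Initially $\Psi\le2NDe^{-\Lambda}=1/2$, because $\cosh t\le e^{t^2/2}$.
The two choices for the next sign change $\Psi$ by opposite amounts, and they affect at most $D$ terms.
Evaluate this amount within $1/(4N)$, and take the sign that appears better.
Then $\Psi\le3/4$ throughout, so numbers of $\poly(k,h)$ bits suffice.

At the end, $e^{\vartheta_C|\chi(C)|}\le e^{2\Lambda}$, that is, $|\chi(C)|\le\sqrt{2\Lambda|C|}$ for every $C$.
Lemma~\ref{lem:canonical} and the Cauchy--Schwarz inequality give
\[
 |\chi(U\cap Q)|\le\sqrt{\kappa|U\cap Q|}\le\eta|U\cap Q|+\frac\kappa{4\eta}.
\]
Let $U'$ be the smaller of the two sign classes.
\end{proof}

\subsection{Algorithm and analysis}
Let $N=2^h$ be the least power of two with $h\ge1$ and $N\ge XK$.
Let $U$ be the multiset of $\nu$, and let $\mu$ have mass $\pi_\ell$ at $y_\ell$, for $1\le\ell\le q$.

\begin{algorithm}[one convolution step]\label{alg:conv}\ \\
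1. Set $U_0:=U$, and for $j:=1,\dots,h$ obtain $U_j$ from $U_{j-1}$ by Lemma~\ref{lem:halve};\\
2. For each $\ell$, find $J_\ell\subseteq\{1,\dots,h\}$ with $\pi_\ell-2/N\le\sum_{j\in J_\ell}2^{-j}\le\pi_\ell$;\\
3. Output the multiset union of the translates $U_j+y_\ell$ over all $\ell$ and $j\in J_\ell$, with weight $w$.
\end{algorithm}

Line 2 needs only an approximation of $\pi_\ell$, so the masses may be irrational.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Since $|U_j|\le2^{-j}|U|$, the output has size at most $|U|$.
Fix a box $Q'$, let $m_j=|U_j\cap Q'|$, and use Lemma~\ref{lem:halve} with $\eta'=\eta/(2h)\le1/2$.
Induction on $j$ gives
\[
 (1-\eta')^j2^{-j}m_0-\frac\kappa{2\eta'}\le m_j\le(1+\eta')^j2^{-j}m_0+\frac\kappa{2\eta'} .
\]
Thus $|m_j-2^{-j}m_0|\le\eta2^{-j}m_0+h\kappa/\eta$ for $j\le h$. As $m_0\le N$, it follows that
\[
 \Bigl|\sum_{j\in J_\ell}m_j-\pi_\ell m_0\Bigr|\le\eta\pi_\ell m_0+K/\eta .
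\]
Take $Q'=Q-y_\ell$, multiply by $w$, and sum over $\ell$.
Since $K\le N/X$, this is the claimed error bound.

It remains to bound $N$.
The binomial series gives $Dx^h\le(1-x)^{-k-1}$ for $0<x<1$.
With $x=2^{-1/2}$ we get $D\le4^{k+1}2^{h/2}$, and hence $K\le2^{O(k)}2^{3h/4}$.
Therefore $h=O(k+\log X)$.
Now $D\le(e(h+k)/k)^k\le\Gamma(X)^{O(1)}$, and the same bound holds for $K$ and $\poly(k,h)$.
By minimality, $N\le2XK$. The running time follows from Lemma~\ref{lem:halve}.
\end{proof}

\subsection{Consequences}\label{sec:consequences}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $q=\lceil6/\delta\rceil$ and $X=18q/\delta^2$, and take $N$ from Theorem~\ref{th:conv}.
We may assume that $\nu\ne0$.
Duplicate all its points and halve their weight until the size exceeds $N/2$. Then $wN\le2\|\nu\|$.

By bisection, find dyadic $t_1,\dots,t_q\in[0,1]$ with $(\ell-1)/q\le\Pr[X_r\le t_\ell]\le\ell/q$.
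They have the stated length, since $g_r\le2^{\poly(L)}$.
The uniform distribution on these points agrees with $\law(X_r)$ within $2/q$ on every interval.
Let $\mu$ be uniform on the points $-a_rt_\ell$. A line meets a $V$-box in an interval, so
\[
 \disc_V\bigl(\nu*\mu-\nu*\law(-a_rX_r)\bigr)\le(\delta/3)\|\nu\| .
\]
Apply Theorem~\ref{th:conv} in the coordinates $V^{-1}z$, with $\eta=\delta/3$.
Each of its two error terms is at most $(\delta/3)\|\nu\|$.
The bounds on $N$ and on the time follow from \eqref{eq:Gamma}.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $Z$ be a sum of $n$ independent random vectors in $\R^k$, each taking at most two values.
Let $0<\tau\le1$ and $X=8n^2/(\epsilon\tau)$.
In $nX\Gamma(X)^{O(1)}$ operations we can compute a staircase measure $\nu$ such that, for every box $Q$,
\[
 |\nu(Q)-\Pr[Z\in Q]|\le\epsilon\Pr[Z\in Q]+\tau .
\]
\end{corollary}
\begin{proof}
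Start with $N$ copies of the origin, each of weight $1/N$, and apply Theorem~\ref{th:conv} $n$ times with $\eta=\epsilon/(2n)$.
A translate of a box is a box, so an error bound valid for all boxes survives convolution with a probability measure.
The accumulated factor lies between $(1-\eta)^n\ge1-\epsilon$ and $(1+\eta)^n\le1+\epsilon$.
The accumulated additive error is at most $2n\cdot2/(\eta X)=\tau$.
\end{proof}

\begin{corollary}\label{cor:halfspaces}
Let $F$ be a Boolean function of $k$ half-spaces on $\{0,1\}^n$, given by the half-spaces and a truth table of size $2^k$.
The coefficients may have arbitrary signs.
The probability that $F$ accepts a uniform input can be computed deterministically within additive error $\epsilon$
in $2^{O(k)}n^4\epsilon^{-3}$ operations.
\end{corollary}
\begin{proof}
Let the rows of $A$ be the normals of the half-spaces.
Then $F$ accepts $x$ if and only if $Ax$ lies in a disjoint union of at most $2^k$ boxes.
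Use Corollary~\ref{cor:sum} with $\epsilon/2$ in place of $\epsilon$ and $\tau=\epsilon/2^{k+1}$, and then \eqref{eq:Gamma}.
\end{proof}

For comparison, the branching programs of~\cite{GKM} take $(n/\epsilon)^{O(k)}$ time for this task.
Enumerating the seeds of the generators in~\cite{GOWZ,OST} takes superpolynomial time when $\epsilon=1/n$.

\section{Hardness of Approximately Counting the 0-1 Points}\label{sec:hard}
We now prove Theorem~\ref{th:hard}, so Theorem~\ref{th:main} has no analogue for counting.
The reduction starts from constraint satisfaction with binary constraints (2-CSP).
Doron-Arad, Kulik and Manurangsi~\cite{DKM} used this starting point for the optimization version of multidimensional knapsack.

\begin{theorem}[Bafna, Karthik and Minzer~\cite{BKM}]\label{th:BKM}
Assume ETH. There are constants $C,d,\gamma>0$ with the following property.
Consider 2-CSP instances with $m$ variables over an alphabet of size $q$,
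in which each variable occurs in at least one and at most $d$ constraints.
For any computable $F$, no algorithm running in $F(m)q^{o(m/\log^Cm)}$ time distinguishes the satisfiable instances
from those in which every assignment violates at least a $\gamma$ fraction of the constraints.
\end{theorem}

The result of~\cite{BKM} concerns instances with $O(m)$ constraints.
The bound on occurrences follows by the usual expander replacement~\cite{PY},
which keeps the alphabet and changes the size and the gap by constant factors.

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Take such an instance, with $E$ constraints and alphabet $\{1,\dots,q\}$, where $q\ge2$.
Let $\gamma'=\gamma/(3d)$ and $M=(q^2+1)^{\lceil2/\gamma'\rceil}$.
We create $g=m+E\le3E$ groups of items.
The group of a variable has $M$ identical items for each value.
The group of a constraint has $M$ identical items for each satisfying pair of values.
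One knapsack inequality per group allows at most one item of that group to be chosen.

For each constraint $e$ and each of its two variables $v$, add two inequalities of capacity $q$.
In them, an item of $v$ with value $s$ has weights $(s,q-s)$,
and an item of $e$ that gives $v$ the value $s'$ has weights $(q-s',s')$.
All other items have weight zero.
If items of both groups are chosen, the two inequalities say exactly that $s=s'$.
In total there are $k=g+4E=\Theta(m)$ inequalities, and $L=\poly(m)\,q^{O(1)}$.

A satisfying assignment yields $M^g$ solutions.
Conversely, a solution with $j$ empty groups defines an assignment, with arbitrary values for the missing variables,
that violates at most $dj$ constraints.
In the negative case we thus have $j\ge\gamma E/d\ge\gamma'g$, and
\[
 |\Omega|\le(q^2+1)^gM^{(1-\gamma')g}\le M^g/(q^2+1)^g\le M^g/5 .
\]
An approximation within ratio $2$ distinguishes the two cases, and Theorem~\ref{th:BKM} applies.
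\end{proof}

\section{Counting with an Exponent Linear in $k$}\label{sec:count}
This section proves Theorem~\ref{th:count}.
In \eqref{eq:Omega}, delete each item that does not fit by itself, and then each row with $b_j=0$.
Scale the rows so that $b=(1,\dots,1)$; the entries of $A$ then lie in $[0,1]$.
We may assume that $n\ge2$ and $k\ge1$.

\subsection{A lower bound on the number of solutions}
For $\lambda\in\R_{\ge0}^k$, let $\theta_i=\lambda\cdot a_i$ and
\[
 \varphi(\lambda)=\lambda\cdot b+\sum_{i=1}^n\ln(1+e^{-\theta_i}),\qquad\varphi^*=\min_{\lambda\ge0}\varphi(\lambda).
\]
The Chernoff bound says that $|\Omega|\le e^{\varphi^*}$. We need a converse.
Its proof uses random logistic weights, a device of Barvinok and Samorodnitsky~\cite{BS}.

\begin{lemma}\label{lem:lower}
$|\Omega|\ge e^{\varphi^*}\Big/\Bigl(2\binom{n+k}k(\ln2n)^k\Bigr)$.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent with $\Pr[\xi_i>t]=1/(1+e^t)$.
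Consider the linear program $\max\{\xi\cdot y\mid Ay\le b,\ y\in[0,1]^n\}$.
An optimal basis consists of a set $I$ of items and a set $J$ of rows, with $|I|=|J|$ and $A_{J,I}$ nonsingular.
It comes with a primal solution $y$ and a dual solution $\lambda\ge0$, supported on $J$, such that
\begin{itemize}
\item $\lambda\cdot Ay=\lambda\cdot b$, and $\xi_i=\theta_i$ for $i\in I$;
\item for $i\notin I$, either $y_i=1$ and $\xi_i\ge\theta_i$, or $y_i=0$ and $\xi_i\le\theta_i$.
\end{itemize}
Obtain $x$ from $y$ by setting the coordinates in $I$ to zero. Since $A\ge0$, we have $x\in\Omega$ and
\begin{equation}\label{eq:admissible}
 \lambda\ge0,\qquad\lambda\cdot b\le\lambda\cdot Ax+\sum_{i\in I}\theta_i .
\end{equation}

Fix a triple $(I,J,x)$. We bound the probability that it arises in this way and that $\max_i\xi_i\le\ln2n$.
The values $\xi_i=\theta_i$ for $i\in I$ determine $\lambda$, and they lie in $[0,\ln2n]$.
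So the probability is at most the integral, over those of these values that satisfy \eqref{eq:admissible}, of
\[
 \prod_{i\in I}\frac{e^{-\theta_i}}{(1+e^{-\theta_i})^2}\prod_{i\notin I}\frac{e^{-\theta_ix_i}}{1+e^{-\theta_i}}
 \le\frac{\exp(-\lambda\cdot Ax-\sum_{i\in I}\theta_i)}{\prod_{i=1}^n(1+e^{-\theta_i})}
 \le e^{-\varphi(\lambda)}\le e^{-\varphi^*}.
\]
It is therefore at most $(\ln2n)^ke^{-\varphi^*}$.
There are at most $\sum_t\binom nt\binom kt|\Omega|=\binom{n+k}k|\Omega|$ triples,
and $\Pr[\max_i\xi_i\le\ln2n]\ge1/2$. The union bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}
We have $\varphi(\lambda)\ge\sum_j\lambda_j$ and $\varphi(0)\le n$, so the minimum is attained in $[0,n]^k$.
The function $\varphi$ is convex, and its partial derivatives are at most $n$ in absolute value.
The ellipsoid method therefore finds $\lambda\ge0$ with $\varphi(\lambda)\le\varphi^*+1$ in $n\,\poly(k,\log n)$ operations.

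Let the coordinates of $x\in\{0,1\}^n$ be independent with $\Pr[x_i=1]=1/(1+e^{\theta_i})$.
Put $Z=Ax$ and $f(z)=e^{-\lambda\cdot(b-z)}\mathbf 1[z\le b]$.
Each solution contributes exactly $e^{-\varphi(\lambda)}$ to $\E f(Z)$. By Lemma~\ref{lem:lower},
\[
 \E f(Z)=e^{-\varphi(\lambda)}|\Omega|\ge\Phi,\qquad\text{where}\quad\Phi=\frac1{6(n+1)^k(\ln2n)^k}.
\]
Moreover, $f$ is an average of indicator functions of boxes.
Namely, $f(z)$ is the probability that $z\in\prod_j[b_j-T_j/\lambda_j,\,b_j]$,
where the $T_j$ are independent standard exponential variables,
and the interval is $(-\infty,b_j]$ if $\lambda_j=0$.

Apply Corollary~\ref{cor:sum} with $\epsilon/3$ in place of $\epsilon$ and with $\tau=\epsilon\Phi/3$.
Averaging over the boxes gives
\[
 \left|\int f\,d\nu-\E f(Z)\right|\le\frac{2\epsilon}3\,\E f(Z).
\]
We output $e^{\varphi(\lambda)}\int f\,d\nu$ as a floating-point number,
leaving the remaining $\epsilon/3$ for its numerical evaluation.
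Here $X=O(n^2\epsilon^{-2}/\Phi)$, so $\log X=O(k\log(n/\epsilon))$ and $\Gamma(X)=(\log(n/\epsilon))^{O(k)}$.
The number of operations is $nX\Gamma(X)^{O(1)}=n^{k+3}\epsilon^{-2}(\log(n/\epsilon))^{O(k)}$.
Every stored point is a sum of distinct columns of $A$, so the numbers have the stated length.\qed

\section{Conclusion}
We have shown that deterministic approximation of the volume is fixed-parameter tractable
in the number of side constraints, with a fixed polynomial dependence on $1/\epsilon$.
For the number of 0-1 points, an exponent linear in $k$ is sufficient,
and under ETH it is necessary up to a polylogarithmic factor.

Our results do not give an FPTAS for general polytopes.
The factor $k^{O(k)}$ in Theorem~\ref{th:main} arises only in Section~\ref{sec:volume},
since the staircase itself costs $2^{O(k)}$.
Reducing it to $2^{O(k)}$ would give an FPTAS for $O(\log n)$ side constraints.
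It also remains to close the polylogarithmic gap between Theorems~\ref{th:hard} and~\ref{th:count}.

\end{document}
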